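# Autoparatopisms of Latin squares: prime-power order, long cycles and asymptotic enumeration

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Latin square of order $n$ is a decomposition of $K_{n,n,n}$ into triangles, the three parts being rows, columns and symbols. A *paratopism* $\sigma=(\alpha,\beta,\gamma;\delta)\in S_n\wr S_3$ is an automorphism of this graph. Let $\mathrm{Par}(n)$ be the set of paratopisms that preserve some Latin square.

Membership of $\mathrm{Par}(n)$ is invariant under conjugation. By [MW, Theorem 2.2], it suffices to consider three forms:

- $(\alpha,\beta,\gamma;\mathrm{id})$;
- $(\mathrm{id},\beta,\gamma;(12))$, where $\beta$ replaces the original $\alpha\beta$;
- $(\mathrm{id},\mathrm{id},\gamma;(123))$, where $\gamma$ replaces the original $\alpha\beta\gamma$.

In each form only cycle types matter. Let $\mathcal T$ be the set of types of those $\gamma$ with $(\mathrm{id},\mathrm{id},\gamma;(123))\in\mathrm{Par}(n)$, for all $n$, together with the empty type. For a type $\lambda$ with $m_j$ cycles of length $j$, put $|\lambda|=\sum jm_j$ and $z_\lambda=\prod j^{m_j}m_j!$. Let $o(\lambda)$ be the lcm of its lengths. The type $d\cdot\lambda$ is obtained by adding a $d$-cycle.

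**Previous results.** Mendis and Wanless [MW] catalogued $\mathrm{Par}(n)$ for $n\le17$, using necessary conditions and computer search. The case $\delta=\mathrm{id}$ is due to Falcón [F] for $n\le11$ and to Stones, Vojtěchovský and Wanless [SVW] for $n\le17$. For general $n$, special families were settled. These include automorphisms with at most three nontrivial cycles or with only one nontrivial cycle length [SVW], and the types $d$, $d^3$ and $d\cdot1^f$ ($3\nmid d$) in $\mathcal T$ ([MW], building on [BBW]). Using [MWZ], Mendis and Wanless also proved that $|\mathrm{Par}(n)|=o(n!^3)$, with no rate.

**New results.** We first classify the elements of $\mathrm{Par}(n)$ of prime-power order, for every $n$. The prime is necessarily 2 if $\delta$ is a transposition, and 3 if $\delta$ is a 3-cycle.

**Theorem 1.**

**(a)** Let $\theta=(\alpha,\beta,\gamma;\mathrm{id})$ have order $d=p^a>1$, with $p$ prime. Then $\theta\in\mathrm{Par}(n)$ if and only if one of the following holds.

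1. Two components have type $d^r$. If $p=2$ and $r$ is odd, the third does not.
2. Each component has exactly $s$ points in cycles shorter than $d$, where $0<s\le n/2$. The restriction of $\theta$ to these points lies in $\mathrm{Par}(s)$. The three types are not $4\cdot2,\ 4\cdot2,\ 4\cdot1^2$ in any order.

**(b)** Let $\beta,\gamma$ have 2-power order, and let $\gamma$ have $f$ fixed points. Let $\beta$ have type $d_1^{r_1}\cdots d_k^{r_k}$, with $d_1<\dots<d_k$ and all $r_j\ge1$. Put $n_j=\sum_{i\le j}r_id_i$. Then $(\mathrm{id},\beta,\gamma;(12))\in\mathrm{Par}(n)$ if and only if all of the following hold.

1. For $j\ge2$, we have $n_{j-1}\le r_jd_j$, the number $r_j$ is even, and $\gamma$ has exactly $r_j/2$ cycles of length $2d_j$. All other cycle lengths of $\gamma$ divide $2d_1$.
2. $f\le(r_j-1)d_j$ whenever $d_j>1$.
3. $f\ge1$ if $d_1=1$, and $f=0$ if $d_1>1$ and $r_1$ is odd.

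**(c)** Let $d_1<\dots<d_k$ be powers of 3, with $r_j$ and $n_j$ as above. Then $d_1^{r_1}\cdots d_k^{r_k}\in\mathcal T$ if and only if $n_{j-1}\le r_jd_j$ for $j\ge2$, and $3\mid r_1r_j$ whenever $d_j>1$.

Next, let $\rho$ be a type with cycle lengths $c_1,\dots,c_t$. Put $s=|\rho|$, $m=d-s$ and $g=\gcd(d,c_1,\dots,c_t)$. Call $(d,\rho)$ *compatible* if every $c_i$ divides $d$ and:

- **(C1)** $3\mid m/g$ if $3\mid d$, and $m\not\equiv2\pmod3$ otherwise;
- **(C2)** $d/g$ is even if $d$ is even;
- **(C3)** $d\not\equiv5\pmod6$ if $s=1$.

Call the type $d\cdot\rho$ *long* if $d\ge4|\rho|^2$.

**Theorem 2.** A long type $d\cdot\rho$ lies in $\mathcal T$ if and only if $\rho\in\mathcal T$ and $(d,\rho)$ is compatible.

We will see that Theorem 2 describes all but a fraction $O(n^{-1/2+\epsilon})$ of the members of $\mathrm{Par}(n)$. This turns the bound $o(n!^3)$ into an asymptotic formula. Define
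$$\kappa(n)=\sum_\rho\frac1{z_\rho},$$
summing over those $\rho\in\mathcal T$ for which $n-|\rho|\ge4|\rho|^2$ and $(n-|\rho|,\rho)$ is compatible.

**Theorem 3.** For every $\epsilon>0$,
$$\frac{|\mathrm{Par}(n)|}{|S_n\wr S_3|}=\frac{\kappa(n)}{3n}+O_\epsilon(n^{-3/2+\epsilon}).$$
For $n\ge39$ we have $1/6\le\kappa(n)\ll\log\log n$. Both orders of magnitude are attained: $\kappa$ is bounded on average, and $\kappa(n)\ge\frac16\log\log n-O(1)$ infinitely often.

Moreover, for fixed $\delta$ with $c$ cycles, the proportion of triples $(\alpha,\beta,\gamma)$ with $(\alpha,\beta,\gamma;\delta)\in\mathrm{Par}(n)$ is $n^{-c+o(1)}$.

Finally, Mendis and Wanless showed that $5^2\notin\mathcal T$ and suggested that this exception is isolated. We prove this.

**Theorem 4.** The type $d^r$ lies in $\mathcal T$ if and only if $\gcd(d,6)\mid r$, $(d,r)\ne(5,2)$, and $d\equiv1\pmod6$ in the case $r=1$.

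We do not determine all of $\mathrm{Par}(n)$. The value of $\kappa(n)$ depends on the members of $\mathcal T$ of size at most $\sqrt n/2$.

*Remark.* Theorem 1(b) gives some pairs of types missing from Table 2 of the arXiv version of [MW]. Examples are $(4^2\cdot2^2\cdot1^3;\ 8\cdot4\cdot2\cdot1)$ for $n=15$ and $(2^8\cdot1;\ 4^4\cdot1)$ for $n=17$. Our proofs use neither the tables nor computer search.

## 2. Tools

A proper subsquare has order at most $n/2$. If a Latin square admits $(\mathrm{id},\mathrm{id},\gamma;(123))$, then the following hold [MW, Lemma 3.3, Theorem 3.6].

- **(F1)** The $\gamma$-cycle lengths $a,b,c$ of the coordinates of any entry satisfy $\mathrm{lcm}(a,b)=\mathrm{lcm}(a,c)=\mathrm{lcm}(b,c)$.
- **(F2)** The fixed points of any power of $\gamma$ form a subsquare, possibly empty. Hence a cycle length exceeding $n/2$ is a multiple of all the others.

We also use four published theorems.

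- **Hall [H].** If $x_1,\dots,x_N$ have sum zero in an abelian group of order $N$, there are orderings $(u_j),(v_j)$ of the group with $v_j-u_j=x_j$.
- **McKay–Wanless–Zhang [MWZ]**, in weakened form. If $(\alpha,\beta,\gamma;\mathrm{id})\in\mathrm{Par}(n)$, each component has order at most $n^2$.
- **Stern–Lenz [SL].** A connected circulant graph of even order splits into perfect matchings.
- **Simpson [S]**, on Langford sequences of defect 3. For $q\ge5$, one of $[3,3q+2]$ and $[3,3q+1]\cup\{3q+3\}$ splits into triples $\{a,b,a+b\}$.

Take two copies of $[r]\times\mathbb Z_d$, and let the *shift* add 1 to all second coordinates. A *layer with label $x$* is a perfect matching of the form $(i,u)\mapsto(\pi(i),u+x)$, where $\pi\in S_r$.

**Lemma 5.**

(a) In a finite abelian group $A$ there are $|A|$ triples such that each coordinate runs through $A$, all but the last have sum zero, and the last has sum $\sum_{a\in A}a$.

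(b) For $0\le\ell\le r$, the graph $K_{r,r,r}$ splits into triangles and $\ell$ perfect matchings between each two parts.

(c) Let $c\mid d$. If $c$ disjoint layers have label sum $0\pmod c$, their union splits into $c$ perfect matchings permuted cyclically by the shift.

*Proof.* (a) List $A$ as $(x_j)$. Apply Hall's theorem to the sequence obtained by subtracting $\sum a$ from the last term. Take the triples $(x_j,u_j,-v_j)$.

(b) For $\ell=0$ take any Latin square. Otherwise take $r-\ell$ zero-sum triples $(x,y,z)$ from (a), with $A=\mathbb Z_r$, and use all triangles $(u,u+x,u+x+y)$.

(c) Apply Hall's theorem to the labels modulo $c$. From layer $j$ take the edges starting at the points $(i,u)$ with $u\equiv u_j\pmod c$. These form a perfect matching whose $c$ shifts partition the layers. ∎

When $c$ is odd, (c) applies to any $c$ labels in arithmetic progression.

**Extensions.** Let $H$ be a $\sigma$-invariant set with $s$ vertices in each part. Call its vertices *old* and the others *new*. An *extension* is a $\sigma$-invariant triangle decomposition of the edges not inside $H$. An invariant Latin square with a subsquare on $H$ consists of an invariant square on $H$ and an extension. In an extension, the triangles through an old vertex give a perfect matching between the new vertices of the other two parts.

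**The arc model.** Let $\sigma=(\mathrm{id},\mathrm{id},\gamma;(123))$, acting by $(x,y,z)\mapsto(z\gamma,x,y)$. Suppose that the new points form $[r]\times\mathbb Z_d$, with $\gamma$ acting as the shift.

The orbits of edges on new vertices correspond to labelled arcs $(i,j;x)$, with $i,j\in[r]$ and $x\in\mathbb Z_d$. This arc represents the edges from rows $(i,u)$ to columns $(j,u+x)$. The triangle $((i,u),(j,v),(l,w))$ uses the arcs
$$(i,j;v-u),\qquad(j,l;w-v),\qquad(l,i;u-w-1).$$
If two of these coincide for a triangle in an extension, then a power of $\sigma$ rotates that triangle, so all three coincide. Thus an extension exists exactly when the labelled arcs can be partitioned into:

- *triples*: three distinct arcs forming a closed walk with label sum $-1$;
- *singletons*: loops whose label satisfies $3x=-1$;
- one *block* for each old $c$-cycle: a set of arcs whose row–column edges split into $c$ perfect matchings permuted cyclically by the shift.

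## 3. One long cycle

**Proposition 6.** Let the old points have type $\rho$, with all lengths dividing $d$, and let the new points form one $d$-cycle. If an extension exists, then $(d,\rho)$ is compatible. The converse holds if $d\ge4s$, and also if $3\mid d$ and $d\ge s$.

*Proof.* Here $r=1$, so we are partitioning $\mathbb Z_d$. A block for a $c$-cycle is exactly a $c$-set with sum $0\pmod c$. Lemma 5(c) gives one direction. For the other, one of the matchings reduces modulo $c$ to a permutation of $\mathbb Z_c$ whose displacements are the labels of the block. Note that blocks remain blocks under translation and negation.

*Necessity.* Suppose there are $k$ triples and $\eta\le1$ singletons, so $m=3k+\eta$. If $3\mid d$ then $\eta=0$. Summing all labels and multiplying by 3 gives
$$3\binom d2\equiv-m\equiv0\pmod g.$$
For even $d$ this says $g\mid d/2$, which is (C2). Hence $g\mid\binom d2$ in all cases. If $3\mid d$, summing the labels now gives $g\mid k$, and (C1) follows.

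If $s=1$ and $d\equiv5\pmod6$, then $\eta=1$. Translate the singleton to 0. The triples then have sum zero, which forces the one-element block to be $\{0\}$ too. This contradiction proves (C3).

*Sufficiency.* We use interval triples in the style of the Heffter and Skolem difference constructions. Let $J_k$ be $[-a,a]$ if $k=2a+1$, and $[-a,a]\setminus\{0\}$ if $k=2a$.

Every interval $I$ of $k$ integers has a permutation $\pi$ with $\{\pi(x)-x\}=J_k$. Indeed, translate the doubling map modulo $2a+1$ on $[0,2a]$ or $[1,2a]$, respectively. When $I$, $J_k$ and $-I$ are disjoint, the zero-sum triples
$$\{x,\ \pi(x)-x,\ -\pi(x)\}\qquad(x\in I)\tag{1}$$
partition their union.

The *standard arrangement* is as follows. Some blocks may first be assigned special elements, as specified below. These blocks, and all blocks of even size, are completed with pairs $\{y,-y\}$ placed immediately outside $J_k$. Next place $I$ immediately above these pairs and $-I$ immediately below them. So far we have filled an interval $[-h,h]$, except possibly for 0. Cut the rest of $\mathbb Z_d$ into intervals for the remaining odd blocks.

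If $m$ and all the $c_i$ are even, then $d$ is even. By (C2), some length, say $c_1$, then divides $d/2$.

**Case 1: $3\nmid d$ and $m\not\equiv4\pmod6$.** After a translation, we need triples of sum zero, and the only possible singleton is 0. Put $k=\lfloor m/3\rfloor$.

If $m\equiv3\pmod6$, use the standard arrangement. If $m\equiv1\pmod6$, use it with 0 as a singleton. If $m\equiv0\pmod6$, assign 0 to an odd block, if there is one. Otherwise assign $0$ and $d/2$ to the block of size $c_1$. In that situation $d/2$ is the only element outside $[-h,h]$.

**Case 2: $3\nmid d$ and $m\equiv4\pmod6$.** Again we seek triples of sum zero. The values $s=0,1,2$ are excluded by (C2), (C3) and $3\nmid d$, respectively. Use the standard arrangement with $k=(m+2)/3$ and singleton 0, but give one triple $\{x,y,z\}$ from (1) to the blocks. Since $d\ge4s$, we have $k\ge s$. We may therefore choose $x\in I$ divisible by any one given $c_i$. Use the first applicable rule.

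- If an odd block has size at least 3, it takes $x,y,z$.
- If there are three blocks of size 1, they take $x,y,z$.
- If there is a block of size 1, there is also a block of even size $c$. Choose $c\mid x$, and give them $x$ and $\{y,z\}$, respectively.
- If all sizes are even and $c_1\ge4$, that block takes $x,y,z,d/2$.
- Otherwise $c_1=2$ and there is another block, of even size $c$. Choose $c\mid x$, and give them $\{x,d/2\}$ and $\{y,z\}$, respectively.

In each case the block sums are as required.

**Case 3: $3\mid d$ and $3\nmid g$.** It suffices to obtain $k=m/3$ triples with a common sum prime to 3, since negation and translation can then make that sum $-1$.

If $k$ is even, assign special elements to one block as in the subcase $m\equiv0\pmod6$ of Case 1. Since $3\mid s$ and $3\nmid g$, at least two blocks have size prime to 3. Choose one, of size $c$, that has no special elements. Build $[-h,h]$ without this block.

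If $c$ is odd, move $I$ up by $c$ and let the block fill the gap. If $c$ is even, move $I$ up by $c/2$ and let half of the block fill the gap. Put the other half immediately above the moved $I$ if $k$ is odd, and immediately below $-I$ if $k$ is even. The halves are separated by an odd number of integers. So the block is symmetric about an integer, and its sum is divisible by $c$.

The triples now have common sum $c$ or $c/2$. Finish as in the standard arrangement. When $k$ and all sizes are even, the filled interval is still symmetric about 0, so the last element is $d/2$, as required.

**Case 4: $3\mid g$.** Let $q$ be the largest power of 3 dividing $g$. Divide $d$ and all the $c_i$ by $q$. This preserves (C2), and $3\mid m/q$ by (C1). Case 1 or Case 3 therefore partitions $\mathbb Z_{d/q}$ into triples and blocks, without a singleton.

Let $K$ be the kernel of $\mathbb Z_d\to\mathbb Z_{d/q}$. It has odd order, so its elements sum to zero, and the preimage of a block is a block. For each triple choose lifts $x,y,z$ with sum $-1$. The triples $\{x+u,y+u,z-2u\}$, $u\in K$, partition its preimage. ∎

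**Proof of Theorem 2.** Suppose that $d\cdot\rho\in\mathcal T$ is long. By (F2), all lengths in $\rho$ divide $d$. Any two of them have lcm at most $s^2<d$. By (F1), the points of $\rho$ therefore form a subsquare. Proposition 6 now gives both directions. ∎

## 4. Proof of Theorem 3

A uniform permutation in $S_{|\lambda|}$ has type $\lambda$ with probability $1/z_\lambda$. Write $D(N)=\sum_{e\mid N}1/e$. We use the standard bounds $D(N)\ll\log\log(N+2)$ and $\sum_{N\le x}D(N)\le\zeta(2)x$, and the fact that $N$ has $N^{o(1)}$ divisors.

**Lemma 7.** Let $W(x)=\sum_{o(\lambda)\le x}1/z_\lambda$, where the sum is over types of all sizes. Then $W(x)=x^{o(1)}$.

*Proof.* We have
$$W(x)=\sum_{j\ge0}\frac1{j!}\sum_{\mathrm{lcm}(a_1,\dots,a_j)\le x}\frac1{a_1\cdots a_j}.$$
Put $N_0=1$ and $N_i=\mathrm{lcm}(a_1,\dots,a_i)$. Then $a_i=u_iv_i$, where $u_i=N_i/N_{i-1}$ and $v_i\mid N_{i-1}$. With the $u_i$ fixed, summing over each $v_i$ contributes at most $K=\max_{N\le x}D(N)\ll\log\log x$. Since $u_1\cdots u_j\le x$, for every $\epsilon>0$ we get
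$$W(x)\le x^\epsilon\sum_{j\ge0}\frac{(K\zeta(1+\epsilon))^j}{j!}=x^\epsilon(\log x)^{O_\epsilon(1)}.\qquad∎$$

In a uniform permutation, the cycle through a given point has uniform length, and the rest of the permutation is uniform. This standard observation gives
$$\Pr_{\pi\in S_n}(\pi\text{ has order at most }x)\le W(x)/n.\tag{2}$$

**Lemma 8.** The sum of $1/z_\lambda$ over the types $\lambda\in\mathcal T$ of size $n$ that are not long is at most $n^{-3/2+o(1)}$.

*Proof.* The mean of $2^{\text{number of cycles}}$ over $S_n$ is $n+1$. So types with more than $L=3\log_2(n+1)$ cycles contribute at most $n^{-2}$.

For the others, write $\lambda=a\cdot b\cdot\mu$, where $a\ge b$ are the lengths of the two longest cycles. Then $a\ge n/L$. We claim that $e=\gcd(a,b)$ is at least $\sqrt n/(3L)$.

If $a>n/2$, then $e=b\ge(n-a)/L$ by (F2). Since $\lambda$ is not long, $n-a>\sqrt a/2>\sqrt n/3$.

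If $a\le n/2$, then $b\ge n/(2L)$. By (F1), some cycle length is divisible by both of the coprime numbers $a/e$ and $b/e$. Hence $ab/e^2\le n$, and $e\ge b/\sqrt n$. This proves the claim.

Applying [MWZ] to $\sigma^3$ gives $o(\mu)\le n^2$. Given $\mu$, the number $e$ divides $n-|\mu|$, and $b=ej$ determines $a$. Since $z_\lambda\ge abz_\mu$, the remaining contribution is at most
$$\sum_{\substack{o(\mu)\le n^2\\|\mu|<n}}\frac1{z_\mu}\sum_{\substack{e\mid n-|\mu|\\e\ge\sqrt n/(3L)}}\ \sum_{j\le n}\frac{L}{nej}\le n^{-3/2+o(1)}.\qquad∎$$

**The asymptotic formula.** Let $P_\delta$ be the proportion in the last sentence of Theorem 3. By [MWZ] and (2), $P_{\mathrm{id}}\le n^{-3+o(1)}$.

For $\delta=(12)$, we have $\sigma^2=(\alpha\beta,\beta\alpha,\gamma^2;\mathrm{id})$. So the independent uniform permutations $\alpha\beta$ and $\gamma$ must both have order at most $2n^2$. This gives $P_{(12)}\le n^{-2+o(1)}$.

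By [MW, Corollary 4.13], $(\mathrm{id},\beta,\beta;(12))\in\mathrm{Par}(n)$ if $\beta$ is an $n$-cycle, or if $n$ is even and $\beta$ has type $(n-1)\cdot1$. The first family gives $P_{(12)}\ge n^{-2}$. Squaring the examples in which $\beta$ has odd order gives $P_{\mathrm{id}}\ge n^{-3}$.

By Theorem 2 and Lemma 8, summing over the types $\rho$ in the definition of $\kappa(n)$,
$$P_{(123)}=\sum_\rho\frac1{(n-|\rho|)z_\rho}+O(n^{-3/2+\epsilon})=\frac{\kappa(n)}n+O(n^{-3/2+\epsilon}).$$
The last step uses $|\rho|\le\sqrt n/2$ and $\kappa(n)\le W(n)$. One third of the elements of $S_3$ are 3-cycles, so the formula follows.

**Upper bounds for $\kappa$.** By Lemma 8, the types $\rho$ that are not long contribute $O(1)$ in total. If a long type $\rho=e\cdot\mu$ contributes, then $o(\mu)\mid e$ and $e\mid n-|\mu|$. Hence
$$\kappa(n)\le O(1)+\sum_{|\mu|<n}\frac{D(n-|\mu|)}{z_\mu\,o(\mu)}.$$
The series $\sum_\mu1/(z_\mu o(\mu))$ converges, by Lemma 7 and a dyadic decomposition. Thus $\kappa(n)\ll\log\log n$ and $\sum_{n\le x}\kappa(n)\ll x$.

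**Lower bounds for $\kappa$.** The square $x+y+z=0$ on $\mathbb Z_s$ shows that $1^s\in\mathcal T$. For $n\equiv0,1,2,3,4,5\pmod6$, take $\rho=1^s$ with $s=3,0,1,1,2,1$, respectively. Each choice is compatible, so $\kappa(n)\ge1/6$ for $n\ge39$.

Finally, let $M$ be the lcm of the integers up to $y$ that are prime to 6. Choose $n\in\{M,5M\}$ with $n\equiv5\pmod6$. By Chebyshev's estimates, $\log n\asymp y$. For each $e\le y$ with $e\equiv1\pmod6$, the one-cycle type $e$ lies in $\mathcal T$ by Theorem 2, and $(n-e,e)$ is compatible. For large $y$ it follows that
$$\kappa(n)\ge\sum_{\substack{e\le y\\e\equiv1\ (6)}}\frac1e=\frac16\log\log n-O(1).\qquad∎$$

## 5. Proof of Theorem 1

### 5.1 Part (a)

Identify the points in $d$-cycles of each relevant part with $\mathbb Z_r\times\mathbb Z_d$. Label edges by differences of second coordinates, in the direction row → column → symbol → row. The labels of a triangle sum to zero. If $p=2$, put $h=d/2$.

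**Necessity.** The points in cycles shorter than $d$ are the fixed points of $\theta^{d/p}$. A triangle with two fixed vertices has three. So either at most one part contains such points, or they form a proper subsquare.

The exclusion in condition 1 is [MW, Theorem 3.9], taken from [SVW]. For the exclusion in condition 2, there would be exactly two orbits of new triangles, with labels $(x,y,z)$ and $(x',y',z')$ in $\mathbb Z_4$. An old 2-cycle uses two labels with even sum, as in the proof of Proposition 6. It therefore leaves two labels differing by 2. So two of $x-x'$, $y-y'$, $z-z'$ equal 2. The third is then 0, and some edge is used twice.

**Sufficiency of condition 1.** Split the edges between the two parts of type $d^r$ into layers, $r$ with each label. By Lemma 5(c), it suffices to give each $c$-cycle of the third part $c$ layers with label sum $0\pmod c$.

For odd $p$, cut the label sequence $1,\dots,rd$ into intervals. For $p=2$, pair the layers so that each pair has label sum zero, except for one pair $\{0,h\}$ when $r$ is odd. Give that pair to an even cycle of length dividing $h$, or to two fixed points. Distribute the other pairs arbitrarily.

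**Sufficiency of condition 2.** Take the $s$ points in shorter cycles as old, so $n-s=rd\ge s$. We pack new triangles invariantly, leaving $s$ layers between each two parts. We then distribute those layers among the old cycles by Lemma 5(c).

For a zero-sum triple $(x,y,z)$, the edges with these respective labels form $d$ copies of $K_{r,r,r}$, permuted cyclically by $\theta$. By Lemma 5(b), we can pack triangles there leaving exactly $\ell$ layers of each label, for any $0\le\ell\le r$.

For odd $p$, use the triples $(x,x,-2x)$, $x\in\mathbb Z_d$. Leave the labels $1,\dots,s$ on two sides and $-2,\dots,-2s$ on the third. Cut these progressions into pieces of the required odd lengths.

For $p=2$, call two layers a *pair* if their labels sum to $0\pmod h$. All old lengths divide $h$, so it suffices to leave $\lfloor s/2\rfloor$ disjoint pairs on each side.

*Suppose $d\ne4$.* There is a family of zero-sum triples, closed under negation, in which each coordinate runs once through $\mathbb Z_d\setminus\{0,h\}$. For $d=2$ it is empty. For $d=16$ take the following triples and their negatives:
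$$(1,1,-2),\ (2,2,-4),\ (3,3,-6),\ (4,5,7),\ (5,6,5),\ (6,-7,1),\ (7,-4,-3).$$
For any other $d=8q$, multiply the family for $d/4$ by 4, and add all cyclic rotations of
$$\pm(2j,\ 2q-j,\ -2q-j),\qquad j=1,3,\dots,2q-1.$$

Using the same $\ell$ for opposite triples, we can leave any number of pairs from 0 to $r(d-2)/2$. For the labels $0,h$, apply Lemma 5(a) to $\mathbb Z_r\times\{0,h\}$ and use all translates of some of its zero-sum triples. This leaves any desired number of layers from 1 to $2r$, all with label $0\pmod h$. Together these choices cover every $1\le s\le rd$.

*Suppose $d=4$.* Apply Lemma 5(a) to $\mathbb Z_r\times\mathbb Z_4$. We leave out $s$ triples, including the last, and use all translates of the others. For odd $s$ any choice works. For even $s$ we need an even number of odd labels on each side.

Every triple has label parities $000$, $011$, $101$ or $110$. Each coordinate is odd $2r$ times, so each pattern occurs $r$ times. We may leave out an even number of triples of every pattern, or an odd number of every pattern. This achieves every even $s$ with $2\le s\le4r$, except when $(r,s)=(1,2)$. In that case either all old points are fixed and no pairs are needed, or we have the excluded types. ∎

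### 5.2 Part (b)

**Necessity.** By [MW, Theorem 3.4], for each power of two $e\ge d_1$, the rows and columns fixed by $\beta^e$ and the symbols fixed by $\gamma^{2e}$ form a subsquare. This gives condition 1. Condition 2 is [MW, Theorem 4.4(i)]. Condition 3 follows from [MW, Theorems 4.3 and 4.6(ii)], applied to the subsquare of order $n_1$.

**Sufficiency.** Let $d\ge2$ be a power of 2. Identify the rows and columns in $r$ cycles of $\beta$ of length $d$ with $V=\mathbb Z_r\times\mathbb Z_{2d}$. Here $\sigma$ adds 1 to the second coordinate, which is even for rows and odd for columns. The edge orbits on $V$ are
$$E_t(i,j)=\big\{\{(i,u),(j,u+2t+1)\}:u\in\mathbb Z_{2d}\big\},\qquad0\le t<d/2,\quad i,j\in\mathbb Z_r.$$
Call this orbit the *cell* $(i,j)$ of *class* $t$.

*Step 1: placing symbols.* Suppose that $s\le rd$ symbols form cycles of lengths dividing $2d$, and that $f$ of them are fixed. Assume $f\le(r-1)d$, and that $r$ is even if $f>0$. We assign disjoint perfect matchings of $V$ to these symbols, compatibly with $\sigma$.

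Take *units* numbered $0,\dots,\lceil s/2\rceil-1$. The class of a unit is its number modulo $d/2$. If $s$ is odd, the last unit is a *half-unit*; all others are *whole*. Reserve the last $\lceil f/2\rceil$ units for the fixed symbols. Each class has at most $r$ units, of which at most $r-1$ are reserved.

Within each class, assign disjoint sets of cells to the units as follows. Write $\Delta_a=\{(i,i+a):i\in\mathbb Z_r\}$.

- The half-unit receives $\{(i,i+r/2):0\le i<r/2\}$.
- Reserved whole units receive the diagonals $\Delta_a$ in the order $a=1,\dots,r/2-1,-1,\dots,-(r/2-1),r/2$.
- The other units receive any completely unused diagonals.

The bounds on the numbers of units make this possible.

View the reserved cells of a class as undirected edges on $\mathbb Z_r$. They form at most two connected circulant graphs and at most two further perfect matchings. By Stern–Lenz they split into perfect matchings. Each gives a $\sigma$-invariant perfect matching of $V$, and there are $f$ in total.

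Give each symbol cycle of even length $c$ a run of $c/2$ consecutive unreserved units. If $c\le d$, their classes $t$ have distinct residues $t'\in[0,c/2)$ modulo $c/2$. From their cells take the edges with $u\equiv-t'\pmod c$. The ends have residues $-t'$ and $t'+1$, so these edges form a perfect matching. Its $c$ images partition the assigned edges. If $c=2d$, each class occurs twice in the run. Take $u=-t$ for one occurrence and $u=d-t$ for the other, with the same conclusion.

With $s=rd$, Step 1 constructs the square of order $n_1$ when $d_1>1$. When $d_1=1$, that square exists by [MW, Theorem 4.7]: if $\gamma^2=\mathrm{id}$ and $\gamma$ has a fixed point, then $(\mathrm{id},\mathrm{id},\gamma;(12))$ preserves a Latin square.

*Step 2: extending.* Let $d=d_j$, $r=r_j$ and $s=n_{j-1}$, with $j\ge2$. Place the old symbols by Step 1. Identify the new symbols with pairs $(q,w)$, where $0\le q<r/2$ and $w\in\mathbb Z_{2d}$. Write $[i,q,x]$ for the orbit of the edges $\{(i,w+x),(q,w)\}$.

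For a cell $(i,i')$ of class $t$, write $i+i'\equiv2q+\eta\pmod r$ with $\eta\in\{0,1\}$. The three orbits
$$E_t(i,i'),\qquad[i,q,-t+\eta d],\qquad[i',q,t+1+\eta d]$$
form one orbit of triangles. Each $[i,q,x]$ arises from exactly one cell. Use these triangles for all cells not assigned in Step 1. It remains to join the orbits $[i,q,x]$ left free to the old rows and columns.

An old $\beta$-cycle of length $b$ gives a $\sigma$-cycle of length $2b$, and $2b\mid d$. We work modulo $2b$, so we may ignore $\eta d$ and call $x_e\in\{-t,t+1\}$ the label of a free orbit $e$. For a whole unit, each of its two labels occurs once at each $i$ and twice at each $q$.

To serve the old cycle, it suffices to choose free orbits $e$ and residues $w_e\in\mathbb Z_{2b}$ such that:

> (∗) at each $q$, the $w_e$ take every value once; at each $i$, the $w_e+x_e$ take every odd value once.

Indeed, the edges of these orbits with $w\equiv w_e$ then match the new columns perfectly to the new symbols. Join this matching to a row of the old cycle and take its $2b$ images.

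Allocate the whole units again, starting from unit 0, to the old $\beta$-cycles in decreasing order of length. A cycle of length $b\ge2$ receives $b/2$ consecutive units. Their classes form an interval $[ab/2,(a+1)b/2)$, so their $b$ labels are distinct modulo $b$.

Let $y_e\in[0,b)$ be the residue of $2x_e-1$ modulo $b$. Pair orbits having the same $q$ and the same label. Also pair orbits having the same $i$ and the same $y_e$. These are two perfect matchings on the set of orbits, so their union has a proper 2-colouring $\chi$ with values in $\{0,1\}$. Put
$$w_e=y_e-x_e+\chi(e)b.$$
Then $w_e\equiv x_e-1\pmod b$, and the two pairings give the two halves of (∗).

Each remaining whole unit serves two fixed points of $\beta$. Colour its free orbits in the same way, pairing those with the same $q$ and label, and those with the same $i$. Each colour class satisfies (∗) for $b=1$, with $w_e=1-x_e$. The half-unit, if present, has one free orbit at each $i$ and one of each label at each $q$. It therefore serves the last fixed point.

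This completes the extension, and part (b) follows by induction on $j$. ∎

### 5.3 Part (c)

**Necessity.** By (F2), there are nested subsquares of orders $n_j$, so $n_{j-1}\le r_jd_j$. If $d_1>1$, then $3\mid r_1$ by [MW, Theorem 5.2], applied to the first subsquare.

Suppose $d_1=1$ and $j\ge2$. The extension from order $n_{j-1}$ to order $n_j$ has no singletons, so its triples use $r_j(r_jd_j-n_{j-1})$ arcs. Since $n_{j-1}\equiv r_1\pmod3$, we get $3\mid r_1r_j$.

**Sufficiency.** Consider the complete digraph, with loops, on $\mathbb Z_3\times[v]$. Call the sets $\{i\}\times[v]$ *groups*. A closed 3-walk is *allowed* if its sequence of groups is, up to rotation, $(0,1,2)$, $(0,2,1)$ or $(i,i,i+1)$. An *$e$-permutation* maps each group $i$ onto group $i+e$.

**Lemma 9.** Let $0\le\ell_0,\ell_1,\ell_2\le v$, with $\ell_0=v$ or $\ell_1=\ell_2=0$. The digraph splits into allowed walks and $\ell_e$ $e$-permutations for $e=0,1,2$.

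*Proof.* If $\ell_0=v$, apply Lemma 5(b) separately to the forward and backward arcs between groups.

Now let $\ell_1=\ell_2=0$. If $\ell_0=0$, use the walks $((i,x),(i,y),(i+1,x+y))$, with addition modulo $v$. If $v=2$ and $\ell_0=1$, use both directed triangles on each $\mathbb Z_3\times\{x\}$, and the walks $((i,x),(i,x),(i+1,x+1))$. This settles $v\le2$.

In general write $v=w|B|$, where $w\in\{1,2\}$ and $B$ is the product of a cyclic group of odd order with $\mathbb Z_2^a$, $a\ne1$. The elements of $B$ sum to zero. Lemma 5(a) therefore gives permutations $f_0,f_1,f_2$ of $B$ with $f_0+f_1+f_2=0$.

For each $b\in B$, take a decomposition on $\mathbb Z_3\times[w]$ and lift it to $\mathbb Z_3\times[w]\times B$. Use the $B$-difference $f_i(b)$ from group $i$ to group $i+1$, the difference $f_{i+1}(b)$ in the reverse direction, and $f_{i+2}(b)$ inside group $i$. Allowed walks lift to closed walks, and every arc is covered once. Choose the numbers of 0-permutations in these decompositions to total $\ell_0$. ∎

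We now add the cycles of length $d=d_j>1$ inductively, starting from the empty type or from $1^{r_1}$. Put $r=r_j$, and let $\rho\in\mathcal T$ be the old type, of size $s\le rd$.

*Suppose $3\nmid r$.* Then $3\mid r_1$, so $j\ge2$. The pair $(rd,\rho)$ is compatible, because $g=d_1$ is odd and $(rd-s)/d_1\equiv-r_1\equiv0\pmod3$. Proposition 6 gives $(rd)\cdot\rho\in\mathcal T$. Taking the $r$th power of the paratopism gives $d^r\cdot\rho\in\mathcal T$.

*Suppose $r=3v$.* Use the arc model on $\mathbb Z_3\times[v]$. For $t\in\mathbb Z_d$, put $a_0(t)=a_1(t)=t$ and $a_2(t)=-1-2t$. Let $G_t$ consist of:

- the arcs between groups $i$ and $i+1$, in both directions, with label $a_i(t)$;
- the arcs inside group $i$ with label $-1-2a_i(t)$.

As $d$ is odd, the $G_t$ partition the labelled arcs. Every allowed walk in $G_t$ has label sum $-1$.

For each $u=0,\dots,s-1$, request one $e$-permutation from $G_t$, where $t\equiv u\pmod d$ and $e=\lfloor u/(vd)\rfloor$. Lemma 9 meets these requests and splits the remaining arcs into triples.

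Cut $0,\dots,s-1$ into intervals whose lengths are the old cycle lengths, in decreasing order. These lengths are powers of 3 dividing $d$, so $e$ is constant on each interval. From each group $i$ to group $i+e$, an interval of length $c$ thus supplies $c$ layers with labels in arithmetic progression. Applying Lemma 5(c) for each $i$ shows that these arcs form a block. ∎

## 6. Proof of Theorem 4

Necessity is contained in [MW, Corollaries 3.10 and 5.6, Theorems 5.2 and 5.3].

For sufficiency, a direct product with the square $x+y+z=0$ on $\mathbb Z_q$ shows that $d^r\in\mathcal T$ implies $d^{rq}\in\mathcal T$. Taking powers shows that $(de)^r\in\mathcal T$ implies $d^{re}\in\mathcal T$ when $3\nmid e$. Also $d\in\mathcal T$ for $d\equiv1\pmod6$, and $d^3\in\mathcal T$ for odd $d$ [MW, Corollaries 5.6 and 5.7].

In particular, $d^p\in\mathcal T$ when $d\equiv p\equiv5\pmod6$, and $5^4\in\mathcal T$ will follow from $10^2\in\mathcal T$. It remains to construct:

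1. $d^2$ for $d\equiv2,4,5\pmod6$ with $d\ne5$, and $d^6$ for $6\mid d$;
2. $d^p$ for $d\equiv5\pmod6$ and primes $p\equiv1\pmod6$.

A Latin square is *semisymmetric* if its entries are closed under cyclic rotation. If such a square has an automorphism $\alpha$, it admits $(\alpha,\alpha,\alpha;(123))$. So the type of $\alpha^3$ lies in $\mathcal T$.

**Family 1.** We construct a semisymmetric square on $[2]\times\mathbb Z_N$, invariant under the shift, for $N=2,4$ and every $N\ge7$. Taking $N=d$, or $N=3d$ when $6\mid d$, gives the required types.

As in the arc model, it suffices to partition the labelled arcs on two vertices into loops labelled 0 and closed walks of three distinct arcs with sum zero.

First cover exactly $N$ of the $2N$ loops in this way. For $N=2$, use the two zero loops. For $N=4$, use $\{0,1,3\}$ at one vertex and $\{0\}$ at the other. For $N\ge7$, put $q=\lfloor(N-1)/6\rfloor$. By (1), each vertex has $2q$ disjoint zero-sum triples avoiding 0. Since $\lfloor N/3\rfloor\le2q+2\le4q$, we can use $\lfloor N/3\rfloor$ triples and at most two zero loops.

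The labels $x_1,\dots,x_N$ of the other loops sum to $2\binom N2\equiv0\pmod N$. Write $x_j=v_j-u_j$ by Hall's theorem. Combine loop $j$ with the arcs $(1,2;u_j)$ and $(2,1;-v_j)$. This completes the partition.

**Family 2.** Put $N=dp=6q+5$, so $q\ge5$. Consider the complete graph on $\mathbb Z_N$. By Simpson's theorem, its edges of distances $3,\dots,3q+2$ split into a translation-invariant family of triangles. Here we use $3q+3\equiv-(3q+2)\pmod N$.

Choose $S\subset\mathbb Z_N$, invariant under adding $p$, whose consecutive gaps are all 2 or 3. Add the edge-disjoint triangles $\{x,x+1,x+2\}$, $x\in S$. They cover every vertex, so the remaining graph consists of cycles and isolated vertices. The translations by multiples of $p$ form a group of odd order, which cannot reverse a cycle. We can therefore orient the cycles invariantly.

As entries, take all orderings of each triangle, all rotations of $(x,x,y)$ for each oriented edge $x\to y$, and $(x,x,x)$ for each isolated vertex. This is a semisymmetric Latin square. Its automorphism $x\mapsto x+p$ has type $d^p$, as does the cube of that automorphism. ∎
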